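\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HtJ}{H_{\rm t\text{-}J}}
\newcommand{\Hh}{H_{\rm hole}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Size thresholds for manifold formation and crossings of ultracold lattice spinor atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short lattices have shown that the eigenstates of hole-doped spinor bosons can be sorted into manifolds even after the gaps between the manifolds close. We treat this problem analytically for $L$ sites, one hole and any number of spin components. The manifolds overlap for $U/t\ll L^2$. We prove that the fraction of uncategorizable low-lying eigenstates is nevertheless $O(L^{3/2}t/U)$, in both the Bose-Hubbard and the modified t-J model. In the latter, this fraction tends to one for $1\ll U/t\ll L^{1/2}$. Both exponents are sharp for bases whose energy width is small compared with the manifold spacing: all such bases are categorizable above $L^{3/2}$, none is below $L^{1/2}$, and both kinds exist in between. The lower threshold follows from an asymptotically exact formula for the probability of remaining in a manifold, which shows exponential decay and a complete revival after one round trip of the hole. We also prove that the coupling which opens avoided crossings is exponentially small in $U/(tL)$ away from the band edges.
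\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms with several internal states give controlled access to quantum magnetism \cite{kawaguchi,stamper}. In one-dimensional optical lattices, spins and holes can be imaged together, and their separate dynamics has been followed in time \cite{hilker,vijayan}.

The theory of these systems at strong interaction rests on the factorization of the wavefunction into a charge part and a spin part \cite{ogata}. Each charge state carries a manifold of spin states, described by an effective spin chain. This description has been developed for trapped gases \cite{deuretzbacher,volosniev,yang} and for lattice gases of arbitrary spin \cite{basak}. It comes from degenerate perturbation theory, which presupposes gaps between the manifolds. The remaining coupling of a hole to the spins has been treated perturbatively for fermions \cite{bohrdt}.

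Fang \textit{et al.} \cite{fang} studied the intermediate regime, in which the gaps have closed. For spin-1/2 bosons with one hole on seven and nine sites, they found numerically that most eigenstates still belong to a definite manifold. They attributed this to the finite spacing of neighboring levels, and classified the crossings by two parities. A later study treats spin-1 atoms \cite{fang2}. To our knowledge, it has not been established whether the phenomenon occurs in long lattices, where the level spacing is exponentially small, or at which interaction strength it ends.

In this work we address both questions. Almost all low-lying eigenstates are categorizable for $U/t\gg L^{3/2}$, well below the scale $L^2$ at which the manifolds start to overlap. In the modified t-J model of Ref.~\cite{fang}, almost none is categorizable for $1\ll U/t\ll L^{1/2}$. At finite energy resolution both thresholds are sharp. The scales $L^2$ and $L^{3/2}$ have counterparts in periodically driven systems, where the drive frequency is compared with the many-body bandwidth and with the energy fluctuations \cite{morningstar}. The scale $L^{1/2}$ has a different origin. The moving hole applies a sequence of weak exchange gates to the spins, and their phases add up like a random walk. We control this process with an error bound that is uniform in $L$.

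Section~\ref{II} introduces the models and the measure of categorization. Section~\ref{III} states and proves the results on formation and crossings. Section~\ref{IV} discusses their meaning and limits.

\section{Set up and effective Hamiltonians}\label{II}

We consider $N=L-1$ bosons with $\kappa\ge2$ spin components on an open chain of $L\ge3$ sites,
\begin{equation}
H=K+UD,\qquad K=-t\sum_{i,\sigma}\big(\hat a^\dagger_{i,\sigma}\hat a_{i+1,\sigma}+{\rm h.c.}\big),\qquad D=\frac12\sum_i\hat n_i(\hat n_i-1).
\end{equation}
We write $g=t/U\le1$, $J=t^2/U$ and $M=L+1$. Let $\Pi$ project onto the single-occupation states, and let $Q=1-\Pi$. The range of $\Pi$ is the product of a charge sector, spanned by the hole positions $|x\rangle$, and a spin sector of dimension $d=\kappa^N$. Its dimension is $\cN=Ld$.

Throughout, $\Tr$ is the trace, $\tr$ is the trace divided by the dimension, $\|A\|$ is the operator norm, and $\|A\|_2^2=\tr A^\dagger A$. We often use $\|AB\|_2\le\|A\|\|B\|_2$. The constants $C$, and those implied by $O(\cdot)$, may depend on $\kappa$ but not on $L$ or $g$. For operators, $O(\cdot)$ refers to the operator norm.

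Let $P_x$ exchange the spins $x-1$ and $x$ of the squeezed chain, which we call bond $x$, and let $h_x=1+P_x$. The second-order Hamiltonian $\Pi K\Pi-\Pi KQK\Pi/U$ is
\begin{subequations}\label{tJ}
\begin{align}
\HtJ&=\Hh+H_s+V,\\
\Hh&=-t\sum_{x=1}^{L-1}\big(|x+1\rangle\langle x|+{\rm h.c.}\big),\qquad H_s=-2J\sum_{x=2}^{L-1}h_x,\\
V&=J\sum_{x=2}^{L-1}h_x\big(2|x\rangle\langle x|-|x+1\rangle\langle x-1|-|x-1\rangle\langle x+1|\big).
\end{align}
\end{subequations}
For $\kappa=2$ one has $2h_x=\vec\sigma_{x-1}\cdot\vec\sigma_x+3$, and this is the modified t-J model of Ref.~\cite{fang}. Since there is only one hole, $\|V\|\le4J\max_x\|h_x\|=8J$.

The eigenstates of $\Hh$ are $w_\alpha(x)=\sqrt{2/M}\sin k_\alpha x$, with $k_\alpha=\pi\alpha/M$ and $\varepsilon_\alpha=-2t\cos k_\alpha$ for $\alpha=1,\dots,L$. The $\alpha$-th manifold is the range of $\Pi_\alpha=|w_\alpha\rangle\langle w_\alpha|\otimes1$. The identity $w_\alpha(x)^2-w_\alpha(x-1)w_\alpha(x+1)=(2/M)\sin^2k_\alpha$ gives
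\begin{equation}
\Pi_\alpha\HtJ\Pi_\alpha=\Pi_\alpha\Big[\varepsilon_\alpha+\Big(1-\frac{2\sin^2k_\alpha}{M}\Big)H_s\Big].
\end{equation}
Each manifold thus has a width of order $JL$, whereas neighboring $\varepsilon_\alpha$ differ by at most $2\pi t/M$. Neighboring manifolds therefore overlap when $U/t\ll L^2$.

For an orthonormal basis $\{\psi_n\}$ with assigned real energies $E_n$, we define the weights, the mean purity and the energy width by
\begin{equation}
p_{n\alpha}=\|\Pi_\alpha\psi_n\|^2,\qquad
\cP=\frac1\cN\sum_{n,\alpha}p_{n\alpha}^2,\qquad
\delta E^2=\frac1\cN\sum_n\|(\HtJ-E_n)\psi_n\|^2 .
\end{equation}
We call $\psi_n$ \emph{categorizable} if $\max_\alpha p_{n\alpha}\ge0.95$. Reference~\cite{fang} applies this threshold to the output of a trained classifier, whereas we apply it to the weight itself. The uncategorizable fraction is at most $20(1-\cP)$, and the categorizable fraction is at most $\cP/0.9$.

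We call a sequence of bases \emph{resolved} if $L\,\delta E/t\to0$ as $L\to\infty$, so that the width is small compared with the typical manifold spacing. Every eigenbasis is resolved. For the Hubbard model we use the same definitions, with $H$ in place of $\HtJ$, on the span of its $\cN$ lowest eigenstates. We call this span the low band.

Two lemmas will be needed. The first connects the two models.

\begin{lemma}\label{hub}
If $gL\le1/8$, there is a unitary map $\mathcal O$ from the low band onto the range of $\Pi$ such that $\|\mathcal O\psi-\psi\|\le CgL\|\psi\|$ and, on the low band, $\|\mathcal O^\dagger\HtJ\mathcal O-H\|_2\le Cg^2Lt$.
\end{lemma}

\begin{proof}
Since $\|K\|\le2tL\le U/4$, the low band has energies $|E|\le2tL$, and all other energies are at least $3U/4$. A unit vector in the low band obeys $U\|Q\psi\|\le\|H\psi\|+\|K\psi\|\le4tL$. The restriction of $\Pi$ to the low band therefore has a polar decomposition $\mathcal OB$ with $\|B-1\|\le(4gL)^2\le1/4$. This gives the first bound.

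Let $H\psi=E\psi$ in the low band. Put $A=QK\Pi$, $\Xi=Q(K-E)Q$, and $G=(UD+\Xi)^{-1}$ on the range of $Q$. Then $\|G\|\le2/U$ and $\|A\|^2=U\|H_s+V\|\le4t^2L$. Eliminating $Q\psi$ gives $(\Hh-A^\dagger GA-E)\Pi\psi=0$, so $|E|\le3t$. Since $DA=A$,
\begin{equation}
A^\dagger GA=\frac{A^\dagger A}{U}-\frac{A^\dagger\Xi A}{U^2}+\frac{A^\dagger\Xi G\,\Xi A}{U^2}.
\end{equation}
A single hop takes $D=1$ to $D\le3$. A Fock state with $D\le3$ allows $O(L)$ hops, each of amplitude $O(t)$. Only $O(1)$ of them fail to raise $D$, since such a hop must leave a multiply occupied site or enter an empty one. With $Q_1$ the projector onto $D=1$, the Schur test gives $\|Q_1\Xi Q_1\|\le Ct$ and $\|\Xi Q_1\|\le Ct\sqrt L$. Hence
\begin{equation}
\|(\HtJ-E)\Pi\psi\|\le Ct(g^2L+g^3L^2)\le Cg^2Lt .
\end{equation}
With $\tilde H=\mathcal O^\dagger\HtJ\mathcal O$, this implies $\|\tilde HB-BH\|_2\le Cg^2Lt$. Adding the adjoint bounds $(\tilde H-H)B+B(\tilde H-H)$ in the same way. Taking matrix elements in the eigenbasis of $B\ge3/4$ gives the second bound.
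\end{proof}

The second lemma concerns the fluctuation of the exchange energy,
\begin{equation}
\eta_x=h_x-\mu,\qquad \mu=1+1/\kappa,\qquad \sigma^2=1-1/\kappa^2 .
\end{equation}
The normalized partial traces of $\eta_x$ and $\eta_x^2$ over either spin of the bond equal $0$ and $\sigma^2$. In particular, $\tr\eta_x\eta_{x'}=\sigma^2\delta_{xx'}$. The lemma is a circuit version of the central limit theorem for spin chains \cite{hartmann}.

\begin{lemma}\label{gauss}
Let $W$ be a product, in any order, of gates $e^{-i\varphi\eta_x}$ on $n_b$ distinct bonds. Suppose that on each bond the absolute values of the angles sum to at most $\vartheta$, and let $\varphi_x$ be their signed sum. Then
\begin{equation}
\tr W=\exp\Big(-\frac{\sigma^2}{2}\sum_x\varphi_x^2\Big)+O(n_b\vartheta^3).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\vartheta\le1$. Let $x$ be the rightmost bond used, so that only its gates act on spin $x$. Expand these gates to second order, with remainder $O(\vartheta^3)$. The first-order terms vanish under the partial trace over spin $x$. In the second-order terms, move the two factors $\eta_x$ next to each other. They commute with all remaining gates except those on bond $x-1$, so the total cost is $O(\vartheta^3)$. Thus $\tr W=e^{-\sigma^2\varphi_x^2/2}\tr W'+O(\vartheta^3)$, where $W'$ lacks the gates on bond $x$. Iteration proves the claim.
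\end{proof}

\section{Analytical results on the manifold formation and crossings}\label{III}

The main result is the following theorem, summarized in Table~\ref{tab}. Limits are taken as $L\to\infty$, with $g$ depending on $L$.

\begin{theorem}\label{main}
For the modified t-J model:
\begin{enumerate}
\item[(a)] Every basis satisfies $1-\cP\le C\big[gL^{3/2}+(L\,\delta E/t)^{2/3}\big]$. In particular, if $gL^{3/2}\to0$, all resolved bases have $\cP\to1$.
\item[(b)] If $gL^{3/2}\to\infty$ and $gL^{1/2}\to0$, there are resolved bases with $\cP\to0$.
\item[(c)] If $gL^{1/2}\to0$, there are resolved bases with $\cP\to1$.
\item[(d)] If $gL^{1/2}\to\infty$ and $g\to0$, all resolved bases have $\cP\to0$.
\end{enumerate}
For the Hubbard model, the low-lying eigenstates satisfy $1-\cP\le CgL^{3/2}$, and the limits in (a)--(c) hold whenever $gL\to0$. For $\kappa=2$ and even $N$, all these statements also hold within the spin-balanced sector.
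\end{theorem}

\begin{table}[h]
\caption{\label{tab}Categorization in the modified t-J model at large $L$. A basis is listed as categorizable when $\cP\to1$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Interaction & Categorizable resolved bases & Categorizable eigenstates\\ \hline
$U/t\gg L^{3/2}$ & all & almost all\\
$L^{1/2}\ll U/t\ll L^{3/2}$ & some, but not all & not determined here\\
$1\ll U/t\ll L^{1/2}$ & none & almost none
\end{tabular}
\end{ruledtabular}
\end{table}

Parts (a) and (b) compare the manifold spacing $t/L$ with the fluctuation $J\sqrt L$ of the spin energy.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Write $\HtJ=\Hh+\bar E+H_f$, with $\bar E=\tr H_s$ and $H_f=-2J\sum_x\eta_x+V$. Orthogonality of the $\eta_x$ and $\|V\|\le8J$ give
\begin{equation}\label{var}
\Tr(\Pi_\alpha H_f^2)\le CdJ^2L .
\end{equation}
The distance from $\varepsilon_\alpha$ to the nearest other hole level satisfies $\Delta_\alpha\ge4t\alpha'/M^2$, where $\alpha'=\min(\alpha,M-\alpha)$. Let $\alpha(n)$ label the hole level nearest to $E_n-\bar E$. For $\alpha\ne\alpha(n)$ we have $|\varepsilon_\alpha+\bar E-E_n|\ge\Delta_\alpha/2$. With $r_n=(\HtJ-E_n)\psi_n$, we also have $(\varepsilon_\alpha+\bar E-E_n)\Pi_\alpha\psi_n=\Pi_\alpha(r_n-H_f\psi_n)$. Therefore
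\begin{equation}\label{leak}
\sum_{n:\,\alpha(n)\ne\alpha}p_{n\alpha}\le\frac{8}{\Delta_\alpha^2}\Big(\sum_n\|\Pi_\alpha r_n\|^2+CdJ^2L\Big).
\end{equation}
The left side is also at most $d$. For $b>0$, use this trivial bound when $\alpha'\le bM$, and Eq.~\eqref{leak} otherwise. Since $\sum_{j>bM}j^{-2}\le2/(bM)$,
\begin{equation}
1-\cP\le\frac2\cN\sum_n\big(1-p_{n\alpha(n)}\big)\le C\Big[b+\frac{g^2L^3}{b}+\frac{(L\,\delta E/t)^2}{b^2}\Big].
\end{equation}
Choose $b=gL^{3/2}+(L\,\delta E/t)^{2/3}$.
\end{proof}

For an energy window $I$, let $1_I$ be the spectral projector of $\HtJ$, let $n_I$ be its rank, and put $A_\alpha^I=1_I\Pi_\alpha1_I$. These positive operators sum to $1_I$. If the energy axis is cut into windows of length $\delta$, any choice of orthonormal bases within the windows has $\delta E\le\delta$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The energy distribution of manifold $\alpha$ is $\omega_\alpha(I)=\Tr A_\alpha^I/d$. Under it, the characteristic function of $(E-\varepsilon_\alpha-\bar E)/(2J\sigma\sqrt L)$ at fixed $z$ is
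\begin{equation}
\tr\exp\Big(-\frac{iz}{\sigma\sqrt L}\sum_x\eta_x\Big)+O(L^{-1/2})=e^{-z^2/2}+O(L^{-1/2}).
\end{equation}
Here we dropped $V$ using $\|V\|\le8J$, and then applied Lemma~\ref{gauss} to the Trotter formula. The rescaled distributions thus converge to a Gaussian, uniformly in $\alpha$. Since $t/L\ll J\sqrt L$, there is a sequence $\beta\to0$, with $\beta\ge1/L$, such that $\omega_\alpha(I)\le\beta$ for all $\alpha$ and all intervals of length at most $t/L$.

Take windows of length $\delta=\sqrt\beta\,t/L$ and a Haar-random basis in each. The resulting basis is resolved. The expected contribution of a window to $\cN\cP$ is
\begin{equation}
\sum_\alpha\frac{(\Tr A_\alpha^I)^2+\Tr[(A_\alpha^I)^2]}{n_I+1}\le\beta d+1 .
\end{equation}
At most $6L/\sqrt\beta+2$ windows meet the interval $|E-\bar E|\le3t$. By Eq.~\eqref{var} and Chebyshev's inequality, the other windows contain a fraction $O(g^2L)$ of the states. The expectation of $\cP$ is therefore $O(\sqrt\beta+g^2L)$, and some choice of bases does at least as well.
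\end{proof}

Parts (c) and (d) require the dynamics of the hole. Prepare the hole in $w_\alpha$ with maximally mixed spins. The probability of finding it in the same manifold at time $\tau$ is
\begin{equation}
S_\alpha(\tau)=\big\|\langle w_\alpha|e^{-i\HtJ\tau}|w_\alpha\rangle\big\|_2^2 ,
\end{equation}
where the matrix element is an operator on the spin sector. This function is even in $\tau$.

For $\zeta\ge0$ and $0<z<1$, let $\nu_\xi(z)$ count the points of $[\xi-\zeta,\xi]$ congruent to $z$ or $-z$ modulo 2. This is the number of visits to $z$ made by a path of length $\zeta$ that bounces between the ends of the unit interval. Define
\begin{equation}\label{Phi}
\Phi(\Lambda,\zeta)=\frac14\int_0^2\!d\xi\int_0^2\!d\xi'\,\exp\Big\{-\frac\Lambda2\int_0^1\big[\nu_\xi(z)-\nu_{\xi'}(z)\big]^2dz\Big\}.
\end{equation}

\begin{theorem}\label{dyn}
Fix $r,s_0>0$. If $\sin k_\alpha\ge s_0$ and $0\le\tau\le rL/t$, then
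\begin{equation}\label{surv}
\big|S_\alpha(\tau)-\Phi(\Lambda_\alpha,v_\alpha\tau/M)\big|\le C\sqrt g\,(1+g^2t\tau),
\end{equation}
where $\Lambda_\alpha=4\sigma^2g^2M\sin^2k_\alpha$ and $v_\alpha=2t\sin k_\alpha$. The constant depends only on $\kappa$, $r$ and $s_0$.
\end{theorem}

Three properties of $\Phi$ follow from its definition:
\begin{equation}\label{props}
\Phi\ge e^{-2\Lambda},\qquad \Phi=e^{-\Lambda\zeta}+O(\zeta),\qquad \Phi(\Lambda,\zeta+2)=\Phi(\Lambda,\zeta).
\end{equation}
The first holds because $|\nu_\xi-\nu_{\xi'}|\le2$. The second holds uniformly in $\Lambda$, because outside a set of $(\xi,\xi')$ of measure $O(\zeta)$ the two paths avoid the ends and each other. The third holds because a round trip adds 2 to every count. At $\tau\ll L/t$ the manifold population thus decays as $e^{-\Gamma_\alpha\tau}$, with
\begin{equation}\label{rate}
\Gamma_\alpha=8\Big(1-\frac1{\kappa^2}\Big)\frac{t^3}{U^2}\sin^3k_\alpha .
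\end{equation}
For $L^{2/5}\ll U/t\ll L^{1/2}$, it decays to zero and then returns to one at $\tau=2M/v_\alpha$, up to errors that vanish as $L\to\infty$.

\begin{proof}[Proof of Theorem~\ref{dyn}]
Set $t=1$, $k=k_\alpha$, $s=\sin k$, $v=2s$, $\theta=2gs$ and $m=\lfloor\min(1/g,L)\rfloor$. Constants may now depend on $r$ and $s_0$. We construct an approximate solution with correctors, as in homogenization theory \cite{blp}, and bound its residual.

\emph{Step 1: unfolding.} Call $X\in\mathbb Z$ a wall site if $X\equiv0,\pm1\pmod M$. Extend $h_X$ and $P_X$ to even, $2M$-periodic sequences that both vanish on wall sites. Keep $\eta_X=h_X-\mu$, which is a scalar on wall sites. Then $\HtJ$ is the restriction to odd functions of
\begin{equation}
(\hat H\psi)_X=-\psi_{X+1}-\psi_{X-1}+H_s\psi_X+g\,(2h_X\psi_X-h_{X+1}\psi_{X+2}-h_{X-1}\psi_{X-2}).
\end{equation}
On the ring of $2M$ sites, $\hat H$ is self-adjoint and commutes with $X\to-X$.

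To treat all initial spin states at once, let $\psi_X$ be a spin operator with $\psi_X(0)=e^{ikX}$. Write $\psi_X=e^{ikX-i\varepsilon\tau}\chi_X\,e^{-iH_s\tau}$, with the real number
\begin{equation}
\varepsilon=-2\cos k+4g\mu s^2+g^2\varepsilon^{(2)},\qquad \varepsilon^{(2)}=-2\sigma^2(1+2s^2)\cos k .
\end{equation}
Then $\chi_X(0)=1$ and $i\partial_\tau\chi=\mathcal L\chi$, where
\begin{gather}
(\mathcal L\chi)_X=[H_s,\chi_X]+\sum_{|j|\le2}c_{X,j}\chi_{X+j},\\
c_{X,0}=2gh_X-\varepsilon,\qquad c_{X,\pm1}=-e^{\pm ik},\qquad c_{X,\pm2}=-ge^{\pm2ik}h_{X\pm1}.\nonumber
\end{gather}
The generator $\mathcal L$ is self-adjoint for the squared norm $(2M)^{-1}\sum_X\|\chi_X\|_2^2$.

\emph{Step 2: the gates applied by the hole.} Define
\begin{equation}
R_X=e^{-i\theta\eta_X},\qquad T_{X,Y}=R_XR_{X-1}\cdots R_{Y+1}\quad(X>Y),
\end{equation}
with $T_{X,X}=1$ and $T_{Y,X}=T_{X,Y}^{-1}$. We will show that $\chi_X(\tau)$ is close to $T_{X,X-\ell}$ with $\ell=\lfloor v\tau\rfloor$. All paths below have $|X-Y|\le CL$. They visit each bond and each wall a bounded number of times, and the wall gates contribute only a phase $O(g)$. Lemma~\ref{gauss} and the identity $\|T-1\|_2^2=2-2\,{\rm Re}\tr T$ give
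\begin{equation}\label{near}
\|T_{X,Y}-1\|_2\le Cg|X-Y|^{1/2}.
\end{equation}
Next, let $\Omega_X$ be uniformly bounded operators, each supported within a bounded distance of bond $X$ and traceless unless $X$ is within a bounded distance of a wall. For scalars $z_X$ on an interval of length at most $CL$,
\begin{equation}\label{orth}
\Big\|\sum_Xz_X\Omega_X\Big\|_2^2\le C\sum_X|z_X|^2 ,
\end{equation}
because each row of the matrix $\tr\Omega_X^\dagger\Omega_Y$ has a bounded number of nonzero entries.

The product $T_{X,Y}$ commutes with $H_s$ up to terms at its ends. This is the telescoping mechanism by which transfer matrices commute with the Heisenberg chain \cite{sutherland}. For adjacent exchanges $a$ and $b$, the relations $a^2=b^2=1$ and $aba=bab$ give
\begin{equation}
a\cos^2\theta+e^{-i\theta a}\,b\,e^{i\theta a}=b\cos^2\theta+e^{i\theta b}\,a\,e^{-i\theta b}.
\end{equation}
Put $q_X=2g\,(R_XP_{X+1}R_X^{-1}-P_{X+1}-P_X\sin^2\theta)$. With $a=P_{X-1}$ and $b=P_X$, the identity yields
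\begin{equation}
R_X(H_s-q_{X-1})R_X^{-1}=H_s-q_X .
\end{equation}
If $X$ or $X-1$ is a wall site, the two sides instead differ by at most $2g\theta^2$ in norm. Iterating, and expanding $q_X$ in $g$, we obtain
\begin{equation}\label{YB}
[H_s,T_{X,Y}]=g^2(\gamma_XT_{X,Y}-T_{X,Y}\gamma_Y)+O(g^3),\qquad \gamma_X=-4is\,[P_X,P_{X+1}].
\end{equation}

\emph{Step 3: the approximate solution.} Fix a smooth, compactly supported $f\ge0$ with $\sum_{j\in\mathbb Z}f(y+j)=1$ for all $y$. The function $f_m(y)=f(y/m)/m$ has the same property. Put
\begin{equation}
F_X(y)=\sum_Yf_m(X-Y-y)\,T_{X,Y}.
\end{equation}
This is periodic in $X$, has $\|F_X\|\le1$, and obeys $F_{X+j}(y)=T_{X+j,X}F_X(y-j)$. For $\ell=\lfloor y\rfloor$, write $T_{X,Y}=T_{X,X-\ell}T_{X-\ell,Y}$. Apply Eq.~\eqref{near} to the last factor, and use that the derivatives of $f_m$ sum to zero over $Y$. This gives
\begin{equation}\label{Fest}
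\|F_X-T_{X,X-\ell}\|_2\le Cgm^{1/2},\qquad \|F_X'\|_2\le Cgm^{-1/2},\qquad \|F_X''\|_2\le Cgm^{-3/2}.
\end{equation}
Our ansatz is
\begin{equation}
\tilde\chi_X(\tau)=a_XF_X(v\tau),\qquad a_X=1-ge^{-ik}\eta_X+g^2u_X .
\end{equation}
The periodic corrector $u_X$ is chosen in Step 4 with $\|u_X\|\le Cm$, so that $a_X=1+O(g)$. By Eq.~\eqref{YB}, at $y=v\tau$,
\begin{align}
(\mathcal L\tilde\chi-i\partial_\tau\tilde\chi)_X&=B_XF_X(y)+r^{(1)}_X+r^{(2)}_X+O(g^3),\label{res}\\
B_X&=\sum_jc_{X,j}a_{X+j}T_{X+j,X}+[H_s,a_X]+g^2a_X\gamma_X,\nonumber\\
r^{(1)}_X&=\sum_jc_{X,j}a_{X+j}T_{X+j,X}\big[F_X(y-j)-F_X(y)\big]-iva_XF_X'(y),\nonumber\\
r^{(2)}_X&=-g^2a_X\sum_Yf_m(X-Y-y)\,T_{X,Y}\gamma_Y.\nonumber
\end{align}
In $r^{(1)}$ the prefactors are $-e^{\pm ik}+O(g)$ for $j=\pm1$, and $O(g)$ for $j=\pm2$. The leading multiple of $F_X'$ is $e^{ik}-e^{-ik}-iv=0$. Equation~\eqref{Fest} and $gm\le1$ then give $\|r^{(1)}_X\|_2\le Cgm^{-3/2}$.

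In $r^{(2)}$, factor out $T_{X,X-\ell}$ and replace $T_{X-\ell,Y}$ by 1. Equations~\eqref{near} and \eqref{orth} give $\|r^{(2)}_X\|_2\le Cg^2(gm^{1/2}+m^{-1/2})\le Cgm^{-3/2}$.

\emph{Step 4: the local term.} First set $u=0$ and expand $B_X$ in $g$. The zeroth order vanishes. The coefficient of $g$ is
\begin{equation}
-4\mu s^2+\big(e^{2ik}\eta_{X+1}+e^{-2ik}\eta_{X-1}-2\eta_X\big)-\big(e^{2ik}h_{X+1}+e^{-2ik}h_{X-1}-2h_X\big)=0,
\end{equation}
including at the walls. Hence $B_X|_{u=0}=g^2\rho_X+O(g^3)$, with $\rho_X$ bounded and local. Away from the walls, the terms $j=0,1,-1,2,-2$ contribute, in this order,
\begin{equation}
\tr\rho_X=-\varepsilon^{(2)}+\sigma^2\big[-2e^{-ik}+(2s^2e^{ik}-2is)+2s^2e^{-ik}+2ise^{2ik}-2ise^{-2ik}\big]=0 .
\end{equation}
The commutator terms are traceless. Equation~\eqref{orth} therefore applies to $\rho_X$, and also to $[H_s,\rho_X]/g$.

Let $(\mathcal Du)_X=2u_X\cos k-e^{ik}u_{X+1}-e^{-ik}u_{X-1}$. The bounded sequence $G_j=e^{ik(|j|-j)}/(2is)$ solves $(\mathcal DG)_j=-\delta_{j0}$. Choose
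\begin{equation}
u_X=\sum_{|j|<m}\Big(1-\frac{|j|}{m}\Big)G_j\,\rho_{X-j}.
\end{equation}
Then $\|u_X\|\le Cm$, and Eq.~\eqref{orth} gives $\|u_X\|_2\le C\sqrt m$ and $\|[H_s,u_X]\|_2\le Cg\sqrt m$. Moreover, $\rho_X+(\mathcal Du)_X$ is a combination of the $\rho_{X-j}$, $|j|\le m$, with coefficients $O(1/m)$. Thus
\begin{equation}
\|B_X\|_2\le g^2\|\rho_X+(\mathcal Du)_X\|_2+Cg^3\sqrt m\le Cg^2m^{-1/2}\le Cgm^{-3/2}.
\end{equation}
The whole residual \eqref{res} is at most $Cgm^{-3/2}$ in the norm $\|\cdot\|_2$. Duhamel's formula, with Eq.~\eqref{Fest} at the initial and final times, now gives
\begin{equation}\label{stair}
\Big(\frac1{2M}\sum_X\|\chi_X(\tau)-T_{X,X-\ell}\|_2^2\Big)^{1/2}\le Cg\big(m^{1/2}+\tau m^{-3/2}\big)\le C\sqrt g\,(1+g^2\tau).
\end{equation}
When $m=L$, the last inequality uses $gL\le1$ and $\tau\le rL$.

\emph{Step 5: the survival probability.} By reflection symmetry on the ring,
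\begin{equation}
\langle w_\alpha|e^{-i\HtJ\tau}|w_\alpha\rangle=\frac{e^{-i\varepsilon\tau}}{2M}\sum_X(1-e^{2ikX})\chi_X(\tau)\,e^{-iH_s\tau}.
\end{equation}
Insert Eq.~\eqref{stair}. The operator $T_{X,X-\ell}$ changes by $O(g)$ when $X$ increases by one, so summation by parts makes the oscillating term $O(g)$. Within the error allowed in Eq.~\eqref{surv}, $S_\alpha$ therefore equals
\begin{equation}
\frac1{4M^2}\sum_{X,X'}\tr\big(T_{X',X'-\ell}^\dagger\,T_{X,X-\ell}\big).
\end{equation}
Apply Lemma~\ref{gauss} with $n_b\le2\ell$ and $\vartheta\le Cg$. Including the wall phases, the error is $O(g+g^3\tau)$. The signed angle on a bond is $\theta$ times the difference between the numbers of visits of the two paths. These numbers are bounded step functions with a bounded number of jumps. Hence
\begin{equation}
\sum_x\varphi_x^2=\theta^2M\int_0^1(\nu_\xi-\nu_{\xi'})^2dz+O(g^2)
\end{equation}
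for $\zeta=v\tau/M$, $|M\xi-X|\le1$ and $|M\xi'-X'|\le1$. Since $\sigma^2\theta^2M=\Lambda_\alpha$, this proves Eq.~\eqref{surv}.
\end{proof}

To return to stationary states, we average over the manifolds. In an eigenbasis of $\HtJ$,
\begin{equation}\label{Sbar}
\bar S(\tau)=\frac1L\sum_\alpha S_\alpha(\tau)=\Big\|\sum_\alpha\Pi_\alpha e^{-i\HtJ\tau}\Pi_\alpha\Big\|_2^2=\frac1\cN\sum_{\alpha,n,n'}|\langle n|\Pi_\alpha|n'\rangle|^2\cos[(E_n-E_{n'})\tau].
\end{equation}
The manifolds with $\sin k_\alpha<s_0$ make up a fraction $O(s_0)$ of this average.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
If $g^2L\to0$, Theorem~\ref{dyn} and Eq.~\eqref{props} give $\bar S\to1$ uniformly on $|\tau|\le rL/t$, for every fixed $r$. The same then holds for a sequence $r_L\to\infty$ that grows slowly enough. Take windows of length $\delta=t/(L\sqrt{r_L})$ with a uniformly random offset. Two energies a distance $\omega$ apart share a window with probability $\max(0,1-|\omega|/\delta)$. By Eq.~\eqref{Sbar}, the quantity $\mathcal Z=\cN^{-1}\sum_{I,\alpha}\Tr[(A_\alpha^I)^2]$ has expectation
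\begin{equation}
\int_{-\infty}^{\infty}\frac{1-\cos\delta\tau}{\pi\delta\tau^2}\,\bar S(\tau)\,d\tau\longrightarrow1 .
\end{equation}
Fix offsets for which $\mathcal Z\to1$.

It remains to orthogonalize the $A^I_\alpha$. The idea is that of de la Salle \cite{delasalle}, and we give the short argument needed here. In one window, list the eigenvalues $a_i\in[0,1]$ and unit eigenvectors $e_i$ of all the $A^I_\alpha$ together. Then $\sum_ia_i|e_i\rangle\langle e_i|=1_I$ and $\sum_ia_i=n_I$. Consequently, the $n_I$ largest $a_i$ sum to at least $\sum_ia_i^2$.

Let $B$ be the square matrix whose columns are the corresponding vectors $\sqrt{a_i}\,e_i$. Write $B=\mathcal U|B|$ with $\mathcal U$ unitary, and let $\psi_i$ be the columns of $\mathcal U$. Since $\|B\|\le1$, we have $\langle\psi_i|\sqrt{a_i}\,e_i\rangle=|B|_{ii}\ge(B^\dagger B)_{ii}=a_i$. Thus $\psi_i$ has weight at least $a_i^2$ in the manifold from which $e_i$ came. Summing over the windows and using convexity gives $\cP\ge\mathcal Z^4\to1$.
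\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
For a given basis put $H'=\sum_nE_n|\psi_n\rangle\langle\psi_n|$, so that $\|\HtJ-H'\|_2=\delta E$. By the norm expression in Eq.~\eqref{Sbar}, replacing $\HtJ$ by $H'$ changes $\bar S$ by at most $2|\tau|\delta E$. Average the last expression in Eq.~\eqref{Sbar}, written for $H'$, with a triangular weight. Its Fourier transform is nonnegative, so we may keep only the terms $n=n'$:
\begin{equation}\label{upper}
\cP\le\frac1{\tau_0}\int_{-\tau_0}^{\tau_0}\Big(1-\frac{|\tau|}{\tau_0}\Big)\bar S(\tau)\,d\tau+2\tau_0\,\delta E .
\end{equation}
Take $\tau_0=b/(g^2t)$ with $b$ fixed. Then $t\tau_0/L\to0$, and the last term vanishes for resolved bases. For $\sin k_\alpha\ge s_0$, Theorem~\ref{dyn} and Eq.~\eqref{props} give $S_\alpha=e^{-\Gamma_\alpha|\tau|}+o(1)$ uniformly on $|\tau|\le\tau_0$. By Eq.~\eqref{rate},
\begin{equation}
\limsup\cP\le Cs_0+\frac{1}{4\sigma^2bs_0^3},
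\end{equation}
with an absolute constant $C$. Let $b\to\infty$ and then $s_0\to0$.
\end{proof}

\begin{proof}[Proof of the remaining statements of Theorem~\ref{main}]
The map $\mathcal O$ of Lemma~\ref{hub} matches the bases of the two models. It changes $\cP$ by $O(gL)$ and $L\,\delta E/t$ by $O(g^2L^2)$, which transfers the limits. For Hubbard eigenstates, part (a) gives $1-\cP\le C[gL^{3/2}+(gL)^{4/3}+gL]\le CgL^{3/2}$ when $gL\le1/8$. For $gL>1/8$ the bound is trivial.

Now let $\kappa=2$. Lemma~\ref{hub} holds in the balanced sector with the same proof. This sector has spin dimension $d_0=\binom N{N/2}\ge2^N/\sqrt{2N}$ and contains one state from each multiplet. The normalized trace over it of a rotation-invariant spin operator $A$ is therefore $\tr(\varrho A)$, where $\varrho=2^N/[d_0(2S+1)]$ on total spin $S$. There are $\frac{2S+1}{N+1}\binom{N+1}{N/2-S}$ multiplets of spin $S$, so
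\begin{equation}
\tr\varrho^2=\frac{4^N}{(N+1)d_0^2}\le2,\qquad |\tr(\varrho A)|\le\sqrt2\,\|A\|_2 .
\end{equation}
We have $\tr(\sum_x\eta_x)^4\le CL^2$, because terms containing an isolated bond vanish. Equation~\eqref{var} therefore holds in the balanced sector. The only other inputs to (b)--(d) are the smallness of $\omega_\alpha(I)$, of $1-\bar S$, and of the time average of $\bar S$. Each is the normalized trace of an invariant operator $0\le A\le1$, for which $\tr(\varrho A)\le\sqrt{2\tr A}$. The proofs thus apply with $d_0$ in place of $d$.
\end{proof}

At the lower threshold itself, $g^2L\to\lambda\in(0,\infty)$, we may take $\tau_0=rL/t$ in Eq.~\eqref{upper} and then let $r\to\infty$. By the periodicity of $\Phi$, all resolved bases of the full t-J space, including its eigenbases, obey
\begin{equation}
\limsup\cP\le\frac1{2\pi}\int_0^\pi dk\int_0^2d\zeta\;\Phi(4\sigma^2\lambda\sin^2k,\zeta)<1 .
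\end{equation}

We turn finally to the crossings. For $\kappa=2$, the spin-flip parity used in Ref.~\cite{fang} equals $(-1)^{N/2-S}$ in the balanced sector. Since $S$ itself is conserved, levels with different $S$ cross directly even when both parities of Ref.~\cite{fang} agree. When symmetry allows a coupling, a crossing requires the spins to absorb a hole level spacing through exchange processes of strength $J$. The next theorem shows that this is strongly suppressed. Its proof adapts the superadiabatic iteration \cite{nenciu}, and the conclusion is analogous to prethermalization bounds \cite{abanin}.

\begin{theorem}\label{cross}
Let $\Pi_-=\Pi_1+\dots+\Pi_\alpha$ and $\Delta=\varepsilon_{\alpha+1}-\varepsilon_\alpha$. If $\Delta\ge256J$, there is an orthogonal projector $\tilde\Pi$ with
\begin{equation}
\|\tilde\Pi-\Pi_-\|\le32J/\Delta,\qquad \|[\HtJ,\tilde\Pi]\|\le\epsilon\equiv32J\,2^{-\Delta/(80J)} .
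\end{equation}
\end{theorem}

\begin{proof}
Let $\|A\|_{(a)}=\max_{|z|\le a}\|e^{zH_s}Ae^{-zH_s}\|$. The $n$-fold commutator of $H_s$ with $h_x$ has at most $(n+2)!/2$ terms, each of norm at most $2(4J)^n$. Hence $\|h_x\|_{(a)}\le2(1-4Ja)^{-3}$, and $\|V\|_{(a_0)}\le16J$ at $a_0=1/(20J)$.

Put $\Pi_+=\Pi-\Pi_-$. For $Z=\Pi_+Z\Pi_-$, define
\begin{equation}
\mathcal R(Z)=(\Pi_+-Z)\HtJ(\Pi_-+Z)=[\Hh+H_s,Z]+(\Pi_+-Z)V(\Pi_-+Z).
\end{equation}
Start from $Z_0=0$ and set $Z_{j+1}=Z_j+W_j$, with
\begin{equation}
W_j=-\int_0^\infty e^{-u\Hh}\,\mathcal R(Z_j)\,e^{u\Hh}\,du .
\end{equation}
Then $[\Hh,W_j]=-\mathcal R(Z_j)$ and $\|W_j\|_{(a)}\le\|\mathcal R(Z_j)\|_{(a)}/\Delta$. It follows that
\begin{equation}
\mathcal R(Z_{j+1})=[H_s,W_j]-W_jV(\Pi_-+Z_{j+1})+(\Pi_+-Z_j)VW_j .
\end{equation}
Let $a_j=a_0-4j/\Delta$, and suppose that $\|\mathcal R(Z_i)\|_{(a_i)}\le16J\,2^{-i}$ for all $i\le j$. This holds for $j=0$. It implies that $Z_j$ and $Z_{j+1}$ have norm at most $32J/\Delta<1$ at radius $a_j$. If $a_{j+1}\ge0$, Cauchy's estimate for the commutator gives
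\begin{equation}
\|\mathcal R(Z_{j+1})\|_{(a_{j+1})}\le\Big(\frac\Delta4+64J\Big)\|W_j\|_{(a_j)}\le\frac12\|\mathcal R(Z_j)\|_{(a_j)} .
\end{equation}
The induction continues up to $j=\lfloor\Delta/(80J)\rfloor$, where $\|\mathcal R(Z_j)\|\le\epsilon$.

Let $\tilde\Pi$ project onto the vectors $\phi+Z_j\phi$ with $\phi$ in the range of $\Pi_-$. Then $\|\tilde\Pi-\Pi_-\|\le\|Z_j\|$. The orthogonal complement consists of the vectors $\phi'-Z_j^\dagger\phi'$ with $\phi'$ in the range of $\Pi_+$. The matrix element of $\HtJ$ between two such vectors is $\langle\phi'|\mathcal R(Z_j)|\phi\rangle$, and their norms are at least $\|\phi\|$ and $\|\phi'\|$. This proves the commutator bound.
\end{proof}

Thus $\HtJ$ lies within $\epsilon$ of a Hamiltonian in which the two groups of dressed manifolds are decoupled. A crossing between these groups is split by at most $2\epsilon$. For every initial state in one of the undressed groups, the amplitude transferred to the other by time $\tau$ is at most $64J/\Delta+\epsilon|\tau|$. Away from the band edges, $\Delta/J$ is of order $U/(tL)$. These bounds therefore hold for $L\ll U/t\ll L^2$, where the manifolds overlap.

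\section{Discussion and Conclusion}\label{IV}

We have shown that the categorization of overlapping manifolds, observed on seven and nine sites in Ref.~\cite{fang}, occurs in arbitrarily long lattices for $L^{3/2}\ll U/t\ll L^2$. No condition on the spacing of many-body levels is needed. The manifolds have width of order $JL$, but most of their states lie within a range of order $J\sqrt L$, so the overlap involves only a small fraction of them.

In the modified t-J model, the manifold label survives many round trips of the hole as long as $U/t\gg L^{1/2}$. Below this scale the fluctuations of the exchange energy dephase the hole, and almost no eigenstate is categorizable. In particular, Theorem~\ref{main}(d) implies $\lim_{g\to0}\limsup_{L\to\infty}\cP=0$, which makes precise the suggestion of Ref.~\cite{fang} that categorization is a finite-size effect. The crossover function \eqref{Phi}, the rate \eqref{rate} and the revival time contain no adjustable parameter.

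Some questions remain open. For $L^{1/2}\ll U/t\ll L^{3/2}$ we have not determined the purity of the exact eigenstates. The bases constructed in parts (b) and (c) diagonalize Hamiltonians within $o(t/L)$ of $\HtJ$ in operator norm, so deciding this requires finer spectral information. The comparison with the Hubbard model is proved only for $U/t\gg L$. The lower threshold and Theorems~\ref{dyn} and \ref{cross} are statements about the modified t-J model. Our constants are not optimized for lattices as short as those of Ref.~\cite{fang}. With several holes the charge levels become much denser, and the exponents may change.

\end{document}
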